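\documentclass[11pt,oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\tikzset{>=latex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\NP{\ensuremath{\mathbf{NP}}}
\def\RP{\ensuremath{\mathbf{RP}}}
\def\numP{\ensuremath{\#\mathbf{P}}}
\def\BEC{\textsc{\#Bipartite $q$-Edge-Colourings}}
\def\mc{\operatorname{mc}}
\def\cir{\operatorname{cir}}
\let\epsilon=\varepsilon

\title{Counting edge colourings of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is \NP-hard to approximate the number of $q$-edge-colourings of a $q$-regular bipartite graph, for every $q\geq3$, although such colourings always exist and are easy to find. Hence the completions of a Latin rectangle cannot be efficiently sampled or approximately counted unless $\RP=\NP$. For bipartite multigraphs of large maximum degree $\Delta$, hardness persists with order $\Delta^{1/3}$ spare colours.
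\end{abstract}

\subsubsection*{Keywords} Edge colourings, Latin rectangles, approximate counting, perfect matchings, phase transitions.

\subsubsection*{MSC} 68Q17 (Computational difficulty of problems), 05C15 (Colouring of graphs and hypergraphs), 05B15 (Latin squares).

\section{Introduction}

This paper is about counting, and sampling uniformly, the edge colourings of a bipartite graph. A \emph{$q$-edge-colouring} of $G$ gives each edge one of $q$ colours, so that edges with a common endpoint receive different colours. We write $N_q(G)$ for the number of them. By K\H{o}nig's theorem, a bipartite graph has such a colouring whenever $q$ is at least its maximum degree, and one can be found in polynomial time. The basic counting problem is the following.

\begin{description}[itemsep=0pt]
\item[Problem:] \BEC.
\item[Instance:] A simple $q$-regular bipartite graph $G$.
\item[Output:] $N_q(G)$.
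\end{description}

Here every colour class is a perfect matching, so we are counting the ways to write the all-ones vector as an ordered sum of $q$ vertices of the perfect matching polytope of $G$. We are also counting the completions of a Latin rectangle with $q$ rows missing.

The problem is trivial for $q\leq2$. For $q\geq3$, Cai, Guo and Williams~\cite{CGW} proved that counting edge colourings of regular multigraphs is \numP-hard. The bipartite case was recently listed as open by D'Angeli and Rodaro~\cite{DR}. It yields to the same approach once a bipartite gadget is available, and we give the short argument at the end of this section.

\begin{proposition}\label{prop:exact}
\BEC\ is \numP-complete for every $q\geq3$.
\end{proposition}

Our main concern is approximation. A number $\widetilde N$ \emph{estimates $N$ within a factor $F$} if $N/F\leq\widetilde N\leq FN$. An FPRAS is a randomised algorithm that achieves $F=1+\epsilon$ with probability at least $\frac34$, in time polynomial in the input size and $\epsilon^{-1}$. An \emph{almost uniform sampler} outputs a solution whose law is within total variation distance $\epsilon$ of uniform, in the same time bound. If estimation within a constant factor is \NP-hard, then there is no FPRAS unless $\RP=\NP$. See Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ} for background.

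For general cubic graphs, approximating $N_3(G)$ is hard simply because deciding whether it vanishes is \NP-complete~\cite{Holyer}. When colourings are guaranteed to exist, the results we know of point the other way. The number of perfect matchings of a bipartite graph has an FPRAS~\cite{JSV}. Glauber dynamics on the edge colourings of a graph of maximum degree $\Delta$ mixes rapidly with $(2+o(1))\Delta$ colours~\cite{WZZ}, and on trees $\Delta+1$ colours suffice~\cite{DHP}. Jacobson and Matthews~\cite{JM} introduced a Markov chain for sampling Latin squares. Hong and Mikl\'os~\cite{HM} constructed an irreducible chain of small diameter on the edge colourings of an arbitrary bipartite graph, with completions of Latin rectangles as a special case. To our knowledge it has remained open whether that chain, or any other algorithm, samples efficiently on all bipartite graphs.

We show that none does unless $\RP=\NP$. For every $q\geq3$ it is \NP-hard to estimate the output of \BEC, even within a factor exponential in the number of vertices (Theorem~\ref{thm:main}). Only the base of the exponential could be improved, since $1\leq N_q(G)\leq q^{|E(G)|}$. The consequences for sampling and for Latin rectangles are drawn in Section~\ref{sec:latin}. In Section~\ref{sec:beyond} we allow more colours than K\H{o}nig's theorem requires, and find that hardness survives for multigraphs (Theorem~\ref{thm:spare}).

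One of our gadgets resembles the `powering' construction of Guo and Jerrum~\cite{GJpolytope}, which has antecedents in~\cite{JVV}. To show that vertices of the perfect 2-matching polytope are hard to count, they replace each edge by a long chain of hexagons. The configurations of the chain fall into a few types, whose numbers grow at different exponential rates. The count is then dominated by objects that are \NP-hard to find, even though the polytope itself is easy to optimise over. In Section~\ref{sec:ladders} we use a similar chain of squares to obtain a two-way switch with almost any bias we please.

With three colours, powering cannot do the whole job, because it biases each switch separately. We therefore combine many very weak switches so that they undergo a first-order phase transition. This device was used for the Potts model by Goldberg and Jerrum~\cite{GJpotts}, and reading a cut from the phases of gadgets follows Sly~\cite{Sly}. The transition is that of the mean-field random-cluster model~\cite{BGJ}, which Bj\"ornberg~\cite{Bjornberg} found also in random permutations weighted by their cycles. We analyse it with the rank-two approximation of Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC}. Couplings of random-cluster type are ferromagnetic, so a further ingredient is needed for \NP-hardness: a small gadget that pushes two phases to disagree. All of the analysis is given below. The only hardness results we quote are Vertigan's theorem, stated where it is used, and the following.

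\begin{proposition}[Berman and Karpinski~\cite{BK}]\label{prop:gap}
There is $\eta>0$ such that, given a cubic graph $H$ on $n$ vertices, it is \NP-hard to estimate the size $\mc(H)$ of a maximum cut with additive error $\eta n$. The same holds for the size $\alpha(H)$ of a maximum independent set.
\end{proposition}

We close the section with the basic gadget and the postponed proof. Fix $q\geq3$. A \emph{switching network} $D$ is a directed graph, with loops and parallel arcs allowed, whose vertices are called \emph{switches}. Each switch has a positive weight, two incoming arcs (inputs 1 and 2) and two outgoing arcs (outputs 1 and 2). A \emph{state} sets each switch either \emph{off}, so that input $j$ continues as output $j$, or \emph{on}, so that input $j$ continues as output $3-j$. This partitions the arcs into directed \emph{circuits}. Changing one switch either merges two circuits or splits one in two. Put
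\[
Z(D)=\sum_{\text{states}}q^{\text{number of circuits}}\prod_{S\text{ on}}(\text{weight of }S).
\]
This is a weighted circuit partition polynomial~\cite{EM}. Call a switch \emph{basic} if its weight is $x_0=1/(q-2)$.

\begin{lemma}\label{lem:square}
From a network $D$ of $t$ basic switches one can construct, in polynomial time, a simple $q$-regular bipartite graph $G(D)$ with $(4+4q^2)t$ vertices and $N_q(G(D))=a_q^tZ(D)$. Here $a_q$ is a positive integer depending only on $q$.
\end{lemma}

\begin{proof}
Replace each switch by a \emph{square} on vertices $i_1,i_2,o_1,o_2$. It has $q-2$ parallel edges $i_1o_1$, another $q-2$ parallel edges $i_2o_2$, and single edges $i_1o_2$ and $i_2o_1$. Attach input $j$ to $i_j$ and output $j$ to $o_j$. The result is a $q$-regular multigraph, with the $i$'s on one side of a bipartition and the $o$'s on the other.

Suppose the inputs of a square have colours $\alpha_1,\alpha_2$ and its outputs have colours $\beta_1,\beta_2$. Let $\gamma$ and $\gamma'$ be the colours of $i_1o_2$ and $i_2o_1$. The parallel edges can be coloured exactly when $\{\alpha_1,\gamma\}=\{\beta_1,\gamma'\}$ and $\{\alpha_2,\gamma'\}=\{\beta_2,\gamma\}$, both sets having two elements, and then in $((q-2)!)^2$ ways. If $\gamma=\gamma'$, this says that $\alpha_1=\beta_1$, $\alpha_2=\beta_2$ and $\gamma\notin\{\alpha_1,\alpha_2\}$. If $\gamma\neq\gamma'$, it says that $\gamma'=\alpha_1=\beta_2$ and $\gamma=\alpha_2=\beta_1$. So the square has
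\begin{equation}\label{eq:square}
((q-2)!)^2(q-2)\Big(\mathbf 1[\alpha_1=\beta_1,\ \alpha_2=\beta_2]+x_0\,\mathbf 1[\alpha_1=\beta_2,\ \alpha_2=\beta_1]\Big)
\end{equation}
colourings. Multiply over the squares and expand. Each term corresponds to a state, and requires the colour to be constant on each circuit. Summing over the colours of the arcs gives $(((q-2)!)^2(q-2))^tZ(D)$.

To remove parallel edges, replace each edge $xy$ by a copy of $K_{q,q}$ with one edge $uv$ deleted, together with the edges $xv$ and $uy$. Each colour meets the two sides of the copy equally often, so $xv$ and $uy$ must have the same colour. The number of ways to extend that colour to the copy is a positive constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The problem is plainly in \numP. For hardness we follow~\cite{CGW}. Let $H=(V,E)$ be a connected plane graph with at least one edge. Let $D$ be its medial graph, directed anticlockwise around each vertex of $H$. Regard each edge of $H$ as a basic switch which, when off, keeps the circuits around its two ends apart. If $A\subseteq E$ is the set of switches that are on, the circuits are the boundary components of the plane graph $(V,A)$. By Euler's formula there are $2k(A)+|A|-|V|$ of them, where $k(A)$ is the number of components of $(V,A)$. Hence
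\[
Z(D)=q^{-|V|}\sum_{A\subseteq E}(q^2)^{k(A)}(qx_0)^{|A|}.
\]
Up to an easily computed factor, this is the Tutte polynomial of $H$ at $(1+q/x_0,\,1+qx_0)$. Vertigan~\cite{Vertigan} proved that evaluating the Tutte polynomial of a planar graph at a rational point $(x,y)$ with $x,y>1$ is \numP-hard unless $(x-1)(y-1)\in\{1,2\}$. At our point this product is $q^2$. Now apply Lemma~\ref{lem:square}.
\end{proof}

\section{Ladders}\label{sec:ladders}

In this section we use powering to escape the restriction to basic switches.

A \emph{fragment} is a network with two dangling inputs and two dangling outputs. Each of its states joins the inputs to the outputs in the manner of a switch that is off, or of one that is on. Let $W_{\rm off}$ and $W_{\rm on}$ be the total weights of the states of the two types, including a factor $q$ for each circuit inside the fragment. We say that the fragment \emph{implements} $W_{\rm on}/W_{\rm off}$. Substituting it for a switch of that weight multiplies the partition function of any network by $W_{\rm off}$.

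\begin{figure}[htbp]
\centering
\begin{tikzpicture}[L/.style={draw,circle,fill=black,inner sep=1.6pt},
                    R/.style={draw,circle,fill=white,inner sep=1.6pt}]
\foreach \k in {0,1,2,3}{
  \node[L] (a\k) at (2*\k,1) {};   \node[R] (b\k) at (2*\k+1,1) {};
  \node[L] (c\k) at (2*\k+1,0) {}; \node[R] (d\k) at (2*\k,0) {};
  \draw[line width=1.8pt] (a\k)--(b\k) (c\k)--(d\k);
  \draw (a\k)--(d\k) (b\k)--(c\k);}
\foreach \k/\m in {0/1,1/2,2/3}{\draw[->] (b\k)--(a\m); \draw[->] (d\m)--(c\k);}
\draw[->] (-1,1) node[left]{input 1} -- (a0);
\draw[->] (b3) -- (8,1) node[right]{output 1};
\draw[->] (8,0) node[right]{input 2} -- (c3);
\draw[->] (d0) -- (-1,0) node[left]{output 2};
\end{tikzpicture}
\caption{A ladder of four basic switches, drawn as squares. Each thick line stands for $q-2$ parallel edges.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
The weights implemented by fragments of basic switches are dense in $(0,\infty)$.
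\end{lemma}

\begin{proof}
Place $\ell$ switches of weight $x$ in a row. Let one track run from left to right through input 1 and output 1 of each switch, and a second from right to left through input 2 and output 2 (Figure~\ref{fig:ladder}). The states of this \emph{ladder} are of two types.
\begin{itemize}[itemsep=0pt]
\item All switches are off. Both tracks pass straight through, and the ladder is off.
\item Some $j\geq1$ switches are on. Both tracks are turned back, so the ladder is on, and there are $j-1$ circuits inside it.
\end{itemize}
The ladder therefore implements
\[
\sum_{j\geq1}\binom{\ell}{j}x^jq^{j-1}=\frac{(1+qx)^\ell-1}{q}.
\]
Long ladders of basic switches thus implement arbitrarily large weights. Exchanging the two outputs of a fragment inverts its weight, so we can also implement arbitrarily small weights $y$. Finally, a ladder of $m$ copies of such a fragment implements $((1+qy)^m-1)/q$. Given a target in $(0,\infty)$, these numbers come arbitrarily close to it as $y\to0$.
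\end{proof}

\section{Regular bipartite graphs}\label{sec:regular}

\begin{theorem}\label{thm:main}
For every $q\geq3$ there is $\rho>1$ such that it is \NP-hard to estimate $N_q(G)$ within a factor $\rho^{|V(G)|}$, given a simple $q$-regular bipartite graph $G$. In particular, \BEC\ has no FPRAS unless $\RP=\NP$.
\end{theorem}

We reduce from maximum cut. Let $H$ be a cubic graph on $n$ vertices. The construction has three parameters: a small rational $\epsilon\in(0,\frac13)$, a small real $\theta$, and a large integer $M$ with $\epsilon M$ integral. They will be chosen in that order, independently of $H$. Put $\lambda=q-1$ and
\[
\beta=\frac{2\lambda(\ln\lambda-\theta)}{\lambda-1},\qquad
\kappa=\Big(1+\frac1\lambda\Big)\beta,\qquad
\kappa_0=\frac{2(\lambda+1)\ln\lambda}{\lambda-1}.
\]
Thus $\kappa=\kappa_0(1-\theta/\ln\lambda)$. Since $\ln\lambda>2(\lambda-1)/(\lambda+1)$ for $\lambda>1$, we have $\kappa_0>4$; this is the inequality that needs a third colour. We always take $|\theta|$ so small that $\beta>0$ and $|\theta|+\kappa/2\leq\kappa_0$.

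The network $D$ is assembled from two kinds of \emph{unit}. Some of their arcs are called \emph{ports}, and each port belongs to a vertex of $H$.
\begin{itemize}
\item For each vertex $v$ take $(1-3\epsilon)M$ \emph{rings}. A ring is a single closed arc, which is a port of $v$.
\item For each edge $uv$ take $\epsilon M$ \emph{probes} (Figure~\ref{fig:probe}). A probe has two switches $S,T$ of weight 1, an arc $e$ from $S$ to $T$, and arcs $f_u,f_v$ from $T$ to $S$, which are ports of $u$ and $v$ respectively. One input of $T$ and one output of $S$ remain free.
\end{itemize}
Arrange all $P=\frac32\epsilon Mn$ probes in a cycle, joining the free output of each to the free input of the next by a \emph{spine arc}. Every vertex of $H$ now has exactly $M$ ports, in distinct units. For each pair of ports of the same vertex, insert a switch of weight $\beta/M$, called a \emph{contact}. It subdivides both ports, leaving them undisturbed when off and exchanging them when on. The $M-1$ contacts on a port may come in any order. This completes $D$.

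\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\node[draw,circle] (T) at (0,0) {$T$};
\node[draw,circle] (S) at (4,0) {$S$};
\draw[->] (T) to[bend left=40] node[above]{$f_u$} (S);
\draw[->] (T) to[bend right=40] node[below]{$f_v$} (S);
\draw[->] (S) -- node[above]{$e$} (T);
\draw[->] (-2,0) -- node[above]{spine} (T);
\draw[->] (S) -- node[above]{spine} (6,0);
\end{tikzpicture}
\caption{A probe for the edge $uv$.}
\label{fig:probe}
\end{figure}

Write a state of $D$ as $(\sigma,A)$, where $\sigma$ sets the switches of the probes and $A$ is the set of contacts that are on. Let $\cir(\sigma,A)$ be its number of circuits. The circuits of $(\sigma,\emptyset)$ are the \emph{base circuits}. They are easy to list, as a probe has four states.
\begin{itemize}[itemsep=0pt]
\item In one, $e$ and $f_u$ form a circuit, and the spine passes through $f_v$.
\item In one, $e$ and $f_v$ form a circuit, and the spine passes through $f_u$.
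\item In the other two, the spine passes through all three arcs.
\end{itemize}
So there is a single \emph{spine circuit}, containing every spine arc. Every other base circuit lies within one unit and contains exactly one port, and no unit contains two of them. In particular, the two ports of a probe cannot both avoid the spine circuit. This exclusion is the source of the antiferromagnetic interaction.

Let $X(\sigma,A)$ be the multigraph whose vertices are the base circuits, with an edge for each contact in $A$. Define
\[
Z^*=\sum_{\sigma,A}\Big(\frac\beta M\Big)^{|A|}\prod_{C}\Big(1+\lambda^{|V(C)|-|E(C)|}\Big),
\]
where $C$ ranges over the components of $X(\sigma,A)$ that do not contain the spine circuit. We first show that $Z^*$ is a good substitute for $Z(D)$.

\begin{lemma}\label{lem:compare}
Fix $\epsilon$, $\theta$ and $\delta>0$. If $M$ is large enough then, for every $H$,
\[
Z^*\leq Z(D)\leq e^{\delta Mn}Z^*.
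\]
\end{lemma}

\begin{proof}
Each circuit of $(\sigma,A)$ stays within one component of $X(\sigma,A)$, so there are at least as many circuits as components. Each factor in the product defining $Z^*$ is at most $1+\lambda=q$. This gives the lower bound.

Let $\tau(\sigma,A)$ count the components that are trees and do not contain the spine circuit. The product is at least $q^{\tau(\sigma,A)}$. Put $\delta'=\delta/(2\ln q)$. We shall show that
\begin{equation}\label{eq:few}
\cir(\sigma,A)\leq\tau(\sigma,A)+\delta'Mn
\end{equation}
except on a set of states that contributes at most 1 to $Z(D)$. As $Z^*\geq1$, it will follow that $Z(D)\leq2q^{\delta'Mn}Z^*$, which suffices for large $M$.

There are $4^P\leq2^{Mn}$ choices of $\sigma$, each with at most $Mn$ base circuits, and $\cir(\sigma,A)\leq Mn+|A|$. So, with $p=q\beta/M$, the states whose second coordinate lies in a family $\mathcal A$ contribute at most
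\begin{equation}\label{eq:family}
(2q)^{Mn}\sum_{A\in\mathcal A}p^{|A|}.
\end{equation}
There are at most $M^2n/2$ contacts, whence
\[
\sum_{|A|>LMn}p^{|A|}\leq e^{-LMn}(1+ep)^{M^2n/2}\leq e^{(eq\beta/2-L)Mn}.
\]
Fix $L$, independently of $M$, so that the sets with $|A|>LMn$ contribute at most $\frac12$. Then fix an integer $\ell\geq2(2L+1)/\delta'$.

Let $Y(A)$ be the multigraph whose vertices are the units, and whose edges are the spine arcs and the contacts in $A$. Call a cycle of $Y(A)$ \emph{short} if it has at most $\ell$ edges; two parallel edges count as a cycle. Let $\nu(A)$ be the maximum number of edge-disjoint short cycles. Each circuit of $(\sigma,A)$ traces a closed walk in $Y(A)$. Taken together, these walks traverse each spine arc once, and each contact in $A$ once in each direction. Suppose $|A|\leq LMn$. Every circuit is of at least one of the following types.
\begin{itemize}
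\item Its walk has length greater than $\ell$. There are at most $(2|A|+P)/\ell\leq\delta'Mn/2$ such circuits.
\item Its walk uses all the edges of a short cycle. It then uses one of the at most $\ell\nu(A)$ edges in a fixed maximum family of edge-disjoint short cycles. So there are at most $2\ell\nu(A)$ such circuits.
\item Its walk traces a tree, possibly a single vertex. Then it crosses each edge equally often in the two directions. So it uses no spine arc, and it makes both passages through each contact of $A$ that it meets. It is therefore a union of base circuits, and these make up a whole component $C$ of $X(\sigma,A)$. This component does not contain the spine circuit, so its vertices lie in distinct units, and $C$ is isomorphic to the tree traced. Hence there are at most $\tau(\sigma,A)$ such circuits.
\end{itemize}
Thus \eqref{eq:few} holds unless $\nu(A)\geq k$, where $k=\lceil\delta'Mn/(4\ell)\rceil$.

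For large $M$ we have $P>\ell$, so every short cycle contains a contact. List the contacts of a short cycle in order, as pairs of ports $(a_1,a_1'),\ldots,(a_j,a_j')$. The ports $a_i'$ and $a_{i+1}$, with indices modulo $j$, lie in the same unit or in probes fewer than $\ell$ spine arcs apart. So either one leaves at most $4\ell$ choices for the other. There are $Mn$ choices for $a_1$, at most $4\ell M$ for each of the pairs $(a_i',a_{i+1})$ with $i<j$ in turn, and at most $4\ell$ for $a_j'$. That makes at most $n(4\ell M)^j$ lists. The sum of $p^{|B|}$, over all sets $B$ that can be the set of contacts of a short cycle, is therefore at most
\[
n\sum_{j=1}^{\ell}(4\ell q\beta)^j=C_\ell\,n,
\]
where $C_\ell$ does not depend on $M$. If $\nu(A)\geq k$ then $A$ contains $k$ disjoint sets of this kind. Hence, once $\delta'M>4e\ell C_\ell$,
\[
\sum_{\nu(A)\geq k}p^{|A|}\leq\frac{(C_\ell n)^k}{k!}(1+p)^{M^2n/2}
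\leq\Big(\frac{4e\ell C_\ell}{\delta'M}\Big)^{\delta'Mn/(4\ell)}e^{q\beta Mn/2}.
\]
By \eqref{eq:family}, these sets contribute at most $\frac12$ when $M$ is large enough, independently of $n$.
\end{proof}

The point of $Z^*$ is that it is the partition function of a two-spin system of mean-field type. Let $I=[-\kappa_0,\kappa_0]$. For $z\in I^{V(H)}$ define
\[
\Phi(z)=\sum_{v\in V(H)}\bigg[(1-3\epsilon)\ln\Big(2\cosh\frac{z_v}2\Big)-\frac{(z_v-\theta)^2}{2\kappa}\bigg]+\epsilon\sum_{uv\in E(H)}g(z_u,z_v),
\]
where $g(y,y')=\ln(4+e^y+e^{y'})-(y+y')/2$.

\begin{lemma}\label{lem:meanfield}
With an implied constant depending only on $q$,
\[
\ln Z^*=\Big(\frac\kappa8+\frac{\ln\lambda}2\Big)Mn+M\max_z\Phi(z)+O(n\ln M).
\]
\end{lemma}

\begin{proof}
Read the two terms of $1+\lambda^{|V(C)|-|E(C)|}$ as a choice between painting $C$ red and painting it blue. Paint the component of the spine circuit red. A blue component receives a factor $\lambda$ for each base circuit and a factor $1/\lambda$ for each contact.

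Now reverse the order of summation. First choose $\sigma$ and a painting of the base circuits in which the spine circuit is red. Then $A$ may be any set of contacts whose two ports are painted alike. Let $R_v$ and $B_v$ be the numbers of red and blue ports of $v$. Each blue base circuit contains exactly one port, so
\[
Z^*=\sum_{\sigma,\ \text{paintings}}\ \prod_v\lambda^{B_v}\Big(1+\frac\beta M\Big)^{\binom{R_v}2}\Big(1+\frac\beta{\lambda M}\Big)^{\binom{B_v}2}.
\]
Write $B_v=M/2+d_v$ and $R_v=M/2-d_v$, and note that $\beta(1-1/\lambda)/2=\ln\lambda-\theta$. Up to an additive $O(1)$, the logarithm of the factor at $v$ is
\[
B_v\ln\lambda+\frac\beta{2M}\Big(R_v^2+\frac{B_v^2}\lambda\Big)
=\Big(\frac\kappa8+\frac{\ln\lambda}2\Big)M+\theta d_v+\frac{\kappa d_v^2}{2M}.
\]
It remains to estimate $\Sigma=\sum_{\sigma,\ \text{paintings}}\prod_v\exp(\theta d_v+\kappa d_v^2/(2M))$. We have
\begin{equation}\label{eq:legendre}
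\theta d_v+\frac{\kappa d_v^2}{2M}=\max_{z_v\in I}\Big(z_vd_v-\frac{M(z_v-\theta)^2}{2\kappa}\Big),
\end{equation}
the maximum being attained at $z_v=\theta+\kappa d_v/M$.

For fixed $z$, the sum of $\prod_ve^{z_vd_v}$ over $\sigma$ and paintings factorises over the units. A ring at $v$ gives $2\cosh(z_v/2)$. A probe for $uv$ can have both ports red in four ways, only $f_u$ blue in one way, and only $f_v$ blue in one way. So it gives $e^{g(z_u,z_v)}$. Hence
\[
\sum_{\sigma,\ \text{paintings}}\ \prod_v\exp\Big(z_vd_v-\frac{M(z_v-\theta)^2}{2\kappa}\Big)=e^{M\Phi(z)}.
\]
By \eqref{eq:legendre}, this is at most $\Sigma$ for every $z$. Conversely, the vector $(d_v)$ takes at most $(M+1)^n$ values, and the terms of $\Sigma$ with a given value sum to at most $e^{M\Phi(z)}$ for the corresponding maximiser $z$. Thus $\ln\Sigma$ lies between $M\max\Phi$ and $M\max\Phi+n\ln(M+1)$.
\end{proof}

When $\epsilon=\theta=0$, each vertex of $H$ has two equally good phases. For small $\epsilon$ the probes favour opposite phases at adjacent vertices. They also favour one phase over the other, and we choose $\theta$ to cancel that preference.

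\begin{lemma}\label{lem:cut}
There are constants $b$, $a_0$, $a_1$ and $J>0$, depending only on $q$, such that with $\theta=b\epsilon$,
\[
\max_z\Phi(z)=(a_0+a_1\epsilon)n+\epsilon J\mc(H)+o(\epsilon)\,n
\]
as $\epsilon\to0$, uniformly in $H$.
\end{lemma}

\begin{proof}
Let $\psi(y)=\ln(2\cosh(y/2))-y^2/(2\kappa_0)$, an even function. Its derivative $\frac12\tanh(y/2)-y/\kappa_0$ vanishes at 0, has slope $\frac14-\frac1{\kappa_0}>0$ there, is strictly concave for $y>0$, and is negative at $\kappa_0/2$. So $\psi$ has exactly two maximisers $\pm y_0$, and $0<y_0<\kappa_0/2$.

Take $\theta=b\epsilon$, with $b$ still to be chosen. Uniformly on $I$, the term of $\Phi$ at a vertex $v$ equals
\[
\psi(z_v)+\epsilon\Big(\frac{bz_v}{\kappa_0}+\omega(z_v)\Big)+O(\epsilon^2),
\quad\text{where}\quad
\omega(y)=-3\ln\Big(2\cosh\frac y2\Big)-\frac{by^2}{2\kappa_0\ln\lambda}.
\]
Sharing the middle term among the three edges at $v$, we get $\Phi(z)=\Psi(z)+O(\epsilon^2)n$, where
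\[
\Psi(z)=\sum_v\psi(z_v)+\epsilon\sum_{uv}\Gamma(z_u,z_v),\qquad
\Gamma(y,y')=g(y,y')+\frac{b(y+y')}{3\kappa_0}+\frac{\omega(y)+\omega(y')}3.
\]
As $\omega$ is even, the choice $b=3\kappa_0\big(g(-y_0,-y_0)-g(y_0,y_0)\big)/(4y_0)$ makes $\Gamma(y_0,y_0)=\Gamma(-y_0,-y_0)$. Set
\[
J=\Gamma(y_0,-y_0)-\frac{\Gamma(y_0,y_0)+\Gamma(-y_0,-y_0)}2
=\ln\frac{4+e^{y_0}+e^{-y_0}}{\sqrt{(4+2e^{y_0})(4+2e^{-y_0})}}.
\]
This is positive by the inequality of the arithmetic and geometric means. If $z\in\{\pm y_0\}^{V(H)}$ defines a cut of size $m$, then
\[
\Psi(z)=\big(\psi(y_0)+\tfrac32\epsilon\,\Gamma(y_0,y_0)\big)n+\epsilon Jm.
\]

It remains to see that restricting $z$ to these points loses only $o(\epsilon)n$. Let $K$ be a Lipschitz constant for $\Gamma$ in each argument on $I^2$. Given $\zeta>0$, there is $\gamma>0$ such that $\psi(y)\leq\psi(y_0)-\gamma$ whenever $y\in I$ is at distance at least $\zeta$ from both $\pm y_0$. Starting from any $z$, move the coordinates one at a time to the nearer of $\pm y_0$. A move of length less than $\zeta$ lowers $\Psi$ by at most $3K\epsilon\zeta$. Any other move raises $\Psi$ by at least $\gamma-3K\epsilon\kappa_0$, which is positive for small $\epsilon$. The total loss is at most $3K\epsilon\zeta n$, and $\zeta$ was arbitrary.
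\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta$ be as in Proposition~\ref{prop:gap}. Take $\theta=b\epsilon$, and fix $\epsilon$ so small that the error in Lemma~\ref{lem:cut} is at most $\delta n$, where $\delta=\epsilon J\eta/8$. Then fix $M\geq1/\delta$ so large that Lemma~\ref{lem:compare} applies and the error in Lemma~\ref{lem:meanfield} is at most $\delta Mn$.

The network $D$ has at most $M^2n$ switches, of weights $1$ and $\beta/M$. By Lemma~\ref{lem:ladder} there are two fixed fragments of basic switches that implement these weights within a factor $\exp(M^{-2})$. Substitute them to obtain a network $D'$, and let $G=G(D')$ be the graph of Lemma~\ref{lem:square}. The inexact weights alter $\ln Z(D)$ by at most $n\leq\delta Mn$.

The number of switches of each kind is a fixed multiple of $n$. Hence $|V(G)|=Cn$ for a constant $C$, and the factors introduced by the fragments and by Lemma~\ref{lem:square} are fixed exponentials in $n$. Adding up the four errors, we find a constant $a$, independent of $H$, with
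\[
\big|\ln N_q(G)-an-\epsilon JM\mc(H)\big|\leq4\delta Mn=\tfrac12\epsilon JM\eta n.
\]
Put $\rho=\exp(\epsilon JM\eta/(4C))$. An estimate of $N_q(G)$ within a factor $\rho^{|V(G)|}$ determines $\mc(H)$ with additive error $\frac34\eta n$. Using fixed rational approximations to $a$ and $J$, we can compute $\mc(H)$ with additive error $\eta n$ in polynomial time.
\end{proof}

The graphs in this proof are far from planar. Guo and Zhang~\cite{GZ} have shown that vertex 4-colourings of planar graphs are hard to count approximately, which suggests the next question.

\begin{problem}
Is it \NP-hard to approximate $N_3(G)$ for planar cubic bipartite graphs $G$?
\end{problem}

\section{Latin rectangles}\label{sec:latin}

Hardness of sampling needs a separate argument. The usual reduction from counting to sampling would fix the colours of some edges, and so leave the class of instances. We fix the positions of switches instead.

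\begin{proposition}\label{prop:sampling}
Let $q\geq3$. Unless $\RP=\NP$, there is no almost uniform sampler for the $q$-edge-colourings of simple $q$-regular bipartite graphs.
\end{proposition}

\begin{proof}
Let $D$ be a network of basic switches. A uniform colouring of $G(D)$ induces a colouring of the arcs of $D$, with probability proportional to the product of the factors \eqref{eq:square}. Given that colouring, set each switch off or on independently, with probabilities proportional to the two terms of \eqref{eq:square}. Summing over colourings, each state of $D$ arises with probability proportional to its term in $Z(D)$.

Changing one switch alters the number of circuits by one, and $qx_0\leq3$. So a given switch $S$ is off with probability at least $\frac14$. That probability equals $q^jZ(D_S)/Z(D)$. Here $D_S$ is obtained by deleting $S$, joining its inputs to its outputs as in the off position, and discarding the $j\leq2$ closed arcs that meet no switch. The empty network has $Z=1$.

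Now $D_S$ is again a network of basic switches. So a sampler lets us delete the switches one at a time, estimating each of these probabilities by a sample mean, as in~\cite{JVV}. This gives an FPRAS for $Z(D)$, and hence for $N_q(G(D))$. All the instances produced in the proof of Theorem~\ref{thm:main} have this form.
\end{proof}

A $k\times m$ \emph{Latin rectangle} is an array with entries in $\{1,\ldots,m\}$ and no repetition in any row or column. By a theorem of Hall~\cite{Hall}, it can always be completed to an $m\times m$ Latin square.

\begin{corollary}\label{cor:latin}
Fix $q\geq3$. There is $\rho>1$ such that it is \NP-hard to estimate the number of completions of an $(m-q)\times m$ Latin rectangle within a factor $\rho^m$. There is no almost uniform sampler for these completions unless $\RP=\NP$.
\end{corollary}

\begin{proof}
Let $G$ be a simple $q$-regular bipartite graph with $m$ vertices on each side. Think of one side as columns and the other as symbols. The complement of $G$ in $K_{m,m}$ is $(m-q)$-regular, so we can split it into $m-q$ perfect matchings in polynomial time. These are the rows of a Latin rectangle. Its completions are in bijection with the $q$-edge-colourings of $G$, each colour class supplying one new row. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:sampling}.
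\end{proof}

\section{Beyond $\Delta$ colours}\label{sec:beyond}

So far every colour has appeared at every vertex, and one might hope that a few spare colours would make the problem easy. For multigraphs they do not. When $q$ is large, a bundle of parallel edges already supplies the amplification, and no phase transition is needed.

\begin{theorem}\label{thm:spare}
There are constants $c>0$ and $\Delta_0$ with the following property. If $\Delta\geq\Delta_0$ and $\Delta\leq q\leq\Delta+c\Delta^{1/3}$, then it is \NP-hard to estimate $N_q(G)$ within a factor $2^{|V(G)|}$, given a bipartite multigraph $G$ of maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
Subdividing an edge twice raises the independence number by exactly one. So Proposition~\ref{prop:gap} gives $\eta>0$ such that it is \NP-hard to estimate $\alpha(H)$ with additive error $\eta n$, for triangle-free graphs $H$ with $n$ vertices and maximum degree 3.

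First we pass to packing directed triangles. For each vertex $v$ of $H$ take a directed triangle $T_v$, and assign distinct arcs of it to the edges at $v$. If the edge $uv$ is assigned $x\to y$ in $T_u$ and $x'\to y'$ in $T_v$, add the three arcs
\[
y\to x',\qquad x'\to x,\qquad y'\to y.
\]
The resulting digraph $F$ has $3n$ vertices and $m\leq\frac{15}2n$ arcs. Its in-degrees and out-degrees are at most 3, and it has no directed cycle of length less than 3.

As $H$ is triangle-free, the directed triangles of $F$ are the $T_v$ together with $xyx'$ and $x'y'y$ for each edge $uv$. The last two share an arc with each other, and with $T_u$ and $T_v$ respectively. There are no other overlaps, so the overlap graph is $H$ with every edge subdivided twice. The maximum number of arc-disjoint directed triangles in $F$ is therefore $\nu=\alpha(H)+|E(H)|$.

Put $K=2^{30/\eta}$, $c=\frac12K^{-1/3}$ and $r=\lfloor(q/K)^{1/3}\rfloor$. If $\Delta_0$ is large enough then
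\[
r\geq10,\qquad q\geq24,\qquad Kr^3\leq q\leq r^4,\qquad q-r+3\leq\Delta.
\]
To form $G$, replace each vertex $w$ of $F$ by two vertices $w^-,w^+$ joined by $q-r$ parallel edges. Replace each arc from $w$ to $w'$ by a single edge from $w^+$ to $(w')^-$. Then $G$ is bipartite, has $6n$ vertices, and has maximum degree at most $\Delta$.

Call a colouring of the arcs of $F$ \emph{proper} if arcs with a common head have different colours, and so do arcs with a common tail. Suppose $u_w\leq6$ distinct colours appear at $w$. Then the bundle at $w$ can be coloured in $(q-u_w)!/(r-u_w)!$ ways. Hence $N_q(G)=(q!/r!)^{3n}\,\Sigma$, where
\[
\Sigma=\sum_{\text{proper colourings}}\ \prod_w\prod_{i=0}^{u_w-1}\frac{r-i}{q-i}.
\]
Each fraction lies between $r/(2q)$ and $r/q$. Say that an arc into $w$ is \emph{linked} to an arc out of $w$ if they have the same colour. A proper colouring with $L$ links has $\sum_wu_w=2m-L$. So its term in $\Sigma$ lies between $4^{-m}(r/q)^{2m-L}$ and $(r/q)^{2m-L}$. We claim that
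\begin{equation}\label{eq:packing}
8^{-m}\leq\frac{\Sigma}{(r^2/q)^m(q/r^3)^\nu}\leq4^m.
\end{equation}

For the upper bound, note that each arc is linked at its head to at most one of at most three arcs. So there are at most $4^m$ patterns of links. A pattern with $L$ links partitions the arcs into trails. If $k$ of them are closed, there are $m-L+k$ in all. Each trail is monochromatic, so the pattern contributes at most
\[
q^{m-L+k}(r/q)^{2m-L}=(r^2/q)^m\,q^kr^{-L}.
\]
A closed trail of length $j$ uses $j$ links, and $q/r^j\leq1$ for $j\geq4$. At most $\nu$ closed trails have length 3, and none is shorter. Thus $q^kr^{-L}\leq(q/r^3)^\nu$.

For the lower bound, partition the arcs into $\nu$ directed triangles and $m-3\nu$ single arcs. Each part shares a vertex with at most 12 others. So there are at least $(q/2)^{m-2\nu}$ ways to colour the parts, giving different colours to parts that share a vertex. Each is a proper colouring with exactly $3\nu$ links. Together they contribute at least
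\[
(q/2)^{m-2\nu}\,4^{-m}(r/q)^{2m-3\nu}\geq8^{-m}(r^2/q)^m(q/r^3)^\nu.
\]
This proves \eqref{eq:packing}.

An estimate of $N_q(G)$ within a factor $2^{6n}$ now determines $(q/r^3)^\nu$ within a factor $2^{6n}8^m\leq2^{29n}$. Since $q/r^3\geq2^{30/\eta}$, it determines $\nu$, and hence $\alpha(H)$, with additive error less than $\eta n$.
\end{proof}

The parallel edges are essential to this argument. The device that removed them in Lemma~\ref{lem:square} relies on every colour appearing at every vertex, and it fails as soon as there is one spare colour. So the first case left open for simple graphs is the one in which Vizing's theorem guarantees a colouring.

\begin{problem}
Is there an FPRAS for the number of $(\Delta+1)$-edge-colourings of a simple graph of maximum degree $\Delta$?
\end{problem}

\end{document}
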